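\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbf{C}}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\begin{document}

\title[The Mockenhaupt--Tao restriction theorem]{A short proof of the Mockenhaupt--Tao restriction theorem for finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{42B05, 11T24}

\begin{abstract}
Mockenhaupt and Tao showed that if $-1$ is not a square in the finite field $F$, then the extension operator for the paraboloid in $F^3$ is bounded from $L^2$ to $L^q$ for $q>18/5$, uniformly in $F$. We give a short proof that uses only Plancherel's identity and the Cauchy--Schwarz inequality. It covers the larger range $q>7/2$, with explicit constants.
\end{abstract}

\maketitle

\section{Introduction}\label{intro-sec}

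This paper concerns the restriction problem for the paraboloid $S$ in $F^3$, where $F$ is a finite field in which $-1$ is not a square. The problem is to find the exponents $q$ for which
\begin{equation}\label{goal}
\|(f\,d\sigma)^\vee\|_{L^q(F^3)}\le C_q\,\|f\|_{L^2(S,d\sigma)}
\end{equation}
holds with $C_q$ independent of $F$. The Tomas--Stein method gives $q\ge4$. In the paper that founded the subject, Mockenhaupt and Tao \cite[Theorem 6.2]{MT} reached $q>18/5$, and conjectured that $q\ge3$ suffices.

Their proof begins with an $L^{8/5}\to L^4$ extension estimate, obtained from an incidence bound by dyadic pigeonholing. Slicing and bilinear interpolation turn this into an $L^2\to L^{16/5}$ estimate that loses a power of $|F|$, and a Tomas--Stein argument then removes the loss. Later treatments (see \cite{IKL}, \cite{RS}, and the account in \cite[Section 3]{L-bil}) avoid the bilinear interpolation. They still decompose the function dyadically, and use different estimates according to the size of the support of each piece.

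We shall instead prove directly that if $f$ has norm one and $u=(f\,d\sigma)^\vee$, then
\[
|\{|u|\ge\lambda\}|\le\lambda^{-2}+\sqrt2\,\lambda^{-7/2}\qquad\text{for all }\lambda>0 .
\]
Integration in $\lambda$ gives \eqref{goal} for $q>7/2$, and in particular for $q\ge 18/5$. There is no dyadic decomposition, no interpolation, no loss in $|F|$ to be removed, and no division into cases.

The new step is to insert the factor $|u|/\lambda$, which is at least $1$ on the level set, into the usual duality argument. This produces a bilinear expression in which one factor is $u$ itself, and when that expression is estimated all powers of $|F|$ cancel. The other ingredients are known. Testing a function against its own phase on a level set is a standard device, used for instance by Bourgain \cite{B}. The slicing, the substitution \eqref{pc} and the count of right angles in Lemma \ref{angles} come from \cite{MT}, where the use of such Fourier identities is traced to Carbery \cite{C}.

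After fixing notation in Sections \ref{notation-sec} and \ref{rest-sec}, we prove the bilinear estimate in Section \ref{bil-sec} and the theorem in Section \ref{level-sec}. These proofs quote no results from the literature. Section \ref{refine-sec} is a supplement, in which an incidence bound of Vinh lowers the exponent further to $24/7$.

\section{General notation}\label{notation-sec}

Throughout, $F$ is a finite field in which $-1$ is not a square. Thus $F$ has odd characteristic, and the dot product on $F^2$ satisfies
\begin{equation}\label{aniso}
v\cdot v=0\quad\text{only if}\quad v=0 .
\end{equation}
We fix a non-trivial additive character $e$ of $F$. A set $A$ has cardinality $|A|$ and characteristic function $\chi_A$. Norms and inner products on $F^2$ and $F^3$ are taken with respect to counting measure. For $\phi:F^2\to\C$ we put $\hat\phi(\xi):=\sum_x\phi(x)e(-x\cdot\xi)$. The notation $X\lesssim Y$ means that $X\le CY$ for an absolute constant $C$.

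\section{The restriction problem}\label{rest-sec}

For $a\in F^2$ write $\tilde a:=(a,a\cdot a)\in F^3$. The paraboloid $S:=\{\tilde a:a\in F^2\}$ carries the uniform probability measure $d\sigma$, and the extension of $f:S\to\C$ is
\[
(f\,d\sigma)^\vee(x,t):=|F|^{-2}\sum_{\xi\in F^2}f(\tilde\xi)\,e(x\cdot\xi+t\,\xi\cdot\xi),\qquad (x,t)\in F^2\times F .
\]
As in \cite{MT}, the best constant in \eqref{goal} is denoted by $R^*(2\to q)$.

The endpoint $q=18/5$ was obtained by A.~Lewko and M.~Lewko \cite{LL}, who report an independent unpublished proof by Bennett, Carbery, Garrig\'os and Wright. Lewko \cite{L-new} went slightly below it, and later \cite{L-bil} reached $q>32/9$, which is the best earlier range we know of for general $F$. More is known in prime fields. There, after a series of improvements including \cite{SdZ}, \cite{RS} and \cite{L-bil2}, Lewko \cite{L-ST} and Miao and Xie \cite{MX} obtained $q>10/3$ from a sharp Szemer\'edi--Trotter theorem.

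We regard the extension as a solution of a Schr\"odinger equation with time variable $t$. For $\phi:F^2\to\C$ define
\[
U_t\phi(x):=|F|^{-2}\sum_{\xi\in F^2}\hat\phi(\xi)\,e(x\cdot\xi+t\,\xi\cdot\xi).
\]
Since $U_t$ multiplies $\hat\phi$ by $e(t\,\xi\cdot\xi)$, it is unitary, and $U_sU_t=U_{s+t}$. The slices $u_t:=u(\cdot,t)$ of $u=(f\,d\sigma)^\vee$ satisfy $\hat u_t(\xi)=f(\tilde\xi)e(t\,\xi\cdot\xi)$, so
\begin{equation}\label{evolve}
u_t=U_{t-s}u_s\quad\text{and}\quad\|u_s\|_2=\|f\|_{L^2(S,d\sigma)}\qquad\text{for all }s,t\in F .
\end{equation}

Let $t\ne0$. Completing the square shows that $U_t$ is convolution with $\gamma_t\,e(-x\cdot x/4t)$ for some constant $\gamma_t$. This kernel is the image of a unit point mass under $U_t$, so it has $L^2$ norm one, and hence $|\gamma_t|=|F|^{-1}$. Expanding $(x-a)\cdot(x-a)$ in the convolution, we find
\begin{equation}\label{pc}
|U_t\phi(x)|=|F|^{-1}\Big|\sum_{a\in F^2}\phi(a)\,e(z\cdot\tilde a)\Big|,\qquad z:=\Big(\frac{x}{2t},-\frac1{4t}\Big).
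\end{equation}
Different pairs $(x,t)$ give different points $z\in F^3$.

\section{A bilinear estimate}\label{bil-sec}

We need a bound for the product of two solutions, one of which is arbitrary. When both initial data are characteristic functions, a similar bound for the extension operator appears in \cite[Section 2]{LL}.

\begin{proposition}\label{bilinear}
Let $A\subset F^2$, and let $\phi,\psi:F^2\to\C$ with $|\psi|\le\chi_A$. Then
\[
\sum_{t\ne0}\ \sum_{x\in F^2}|U_t\phi(x)\,U_t\psi(x)|^2\le 2\,|F|^{-1}\,|A|^{3/2}\,\|\phi\|_2^2 .
\]
\end{proposition}

The proof rests on the following count of right angles, which is the only place where \eqref{aniso} is used.

\begin{lemma}\label{angles}
For any $A\subset F^2$ and $a\in F^2$, at most $2|A|^{3/2}$ pairs $(b,c)\in A^2$ satisfy $(a-c)\cdot(b-c)=0$.
\end{lemma}

\begin{proof}
Let $l_c:=\{b\in F^2:(a-c)\cdot(b-c)=0\}$. For $c\ne a$ this is a line through $c$. These lines are distinct: if $l_c=l_{c'}$, then adding the equations for $c'\in l_c$ and $c\in l_{c'}$ gives $(c-c')\cdot(c-c')=0$, so $c=c'$. Hence $|l_c\cap l_{c'}|\le1$ for $(c,c')\in A^2$, except for the at most $3|A|$ pairs in which two of $a,c,c'$ coincide. By Cauchy--Schwarz,
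\[
\Big(\sum_{b\in A}\sum_{c\in A}\chi_{l_c}(b)\Big)^2
\le|A|\sum_{c,c'\in A}|A\cap l_c\cap l_{c'}|
\le|A|\,\big(|A|^2+3|A|^2\big). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{bilinear}]
Apply \eqref{pc} to both factors and extend the sum to all $z\in F^3$. By Plancherel's identity, the left-hand side is at most
\[
|F|^{-4}\sum_{z\in F^3}\Big|\sum_{a,b}\phi(a)\psi(b)\,e\big(z\cdot(\tilde a+\tilde b)\big)\Big|^2
=|F|^{-1}\sum_{\eta\in F^3}\Big|\sum_{\tilde a+\tilde b=\eta}\phi(a)\psi(b)\Big|^2,
\]
where $a$ ranges over $F^2$ and $b$ over $A$. The last inner sum has $m(\eta):=|\{c\in A:\eta-\tilde c\in S\}|$ terms, so Cauchy--Schwarz bounds the whole expression by
\begin{equation}\label{schur}
|F|^{-1}\sum_{\eta\in F^3}m(\eta)\sum_{\tilde a+\tilde b=\eta}|\phi(a)|^2
=|F|^{-1}\sum_{a\in F^2}|\phi(a)|^2\sum_{b\in A}m(\tilde a+\tilde b).
\end{equation}
The identity
\[
(a+b-c)\cdot(a+b-c)-(a\cdot a+b\cdot b-c\cdot c)=2\,(a-c)\cdot(b-c)
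\]
shows that $\tilde a+\tilde b-\tilde c\in S$ exactly when $(a-c)\cdot(b-c)=0$. Thus $\sum_{b\in A}m(\tilde a+\tilde b)$ counts the pairs in Lemma \ref{angles}, and is at most $2|A|^{3/2}$.
\end{proof}

\section{A level set argument}\label{level-sec}

\begin{theorem}\label{main}
Let $F$ be a finite field in which $-1$ is not a square, and let $S$ be the paraboloid in $F^3$. Then
\[
R^*(2\to q)^q\le\frac{3q}{q-7/2}\qquad\text{for all }\ 7/2<q<\infty .
\]
In particular, $R^*(2\to18/5+\eps)\le4$ for all $\eps\ge0$.
\end{theorem}

\begin{proof}
Let $\|f\|_{L^2(S,d\sigma)}=1$ and $u:=(f\,d\sigma)^\vee$. Fix $\lambda>0$, and let $E:=\{|u|\ge\lambda\}\subset F^3$, with slices $E_t:=\{|u_t|\ge\lambda\}\subset F^2$. By \eqref{evolve} each $u_t$ has $L^2$ norm one, so
\begin{equation}\label{cheb}
|u|\le1\quad\text{and}\quad|E_t|\le\lambda^{-2}.
\end{equation}

Let $g_t$ equal $u_t/|u_t|$ on $E_t$ and zero elsewhere. Then
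\[
\lambda|E|\le\sum_t\langle u_t,g_t\rangle=\Big\langle u_0,\sum_tU_{-t}g_t\Big\rangle\le\Big\|\sum_tU_{-t}g_t\Big\|_2 .
\]
Squaring and separating the diagonal terms, we obtain
\begin{equation}\label{tt}
\lambda^2|E|^2\le\sum_{s,t}\langle U_{t-s}g_s,g_t\rangle\le|E|+\sum_s\sum_{t\ne s}\sum_{x\in E_t}|U_{t-s}g_s(x)| .
\end{equation}
For $x\in E_t$ we have $\lambda\le|u_t(x)|=|U_{t-s}u_s(x)|$. Therefore
\begin{equation}\label{key}
\lambda^2|E|^2\le|E|+\lambda^{-1}\sum_s\sum_{t\ne s}\sum_{x\in E_t}|U_{t-s}u_s(x)\,U_{t-s}g_s(x)| .
\end{equation}
This triple sum has at most $|F||E|$ terms. We apply Cauchy--Schwarz to it, then Proposition \ref{bilinear} with $(\phi,\psi,A)=(u_s,g_s,E_s)$ for each $s$, and finally \eqref{cheb}. The sum is thus at most
\[
(|F||E|)^{1/2}\Big(\sum_s2\,|F|^{-1}|E_s|^{3/2}\Big)^{1/2}
\le|E|^{1/2}\Big(2\lambda^{-1}\sum_s|E_s|\Big)^{1/2}=\sqrt2\,\lambda^{-1/2}|E| .
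\]
Substituting this in \eqref{key} gives
\[
|E|\le\lambda^{-2}+\sqrt2\,\lambda^{-7/2}.
\]
Since $|u|\le1$, it follows that for $q>7/2$
\[
\|u\|_q^q=q\int_0^1\lambda^{q-1}\,|\{|u|\ge\lambda\}|\,d\lambda\le3q\int_0^1\lambda^{q-9/2}\,d\lambda=\frac{3q}{q-7/2}.
\]
When $q\ge18/5$ the right-hand side is at most $108$, which is less than $4^q$.
\end{proof}

The proof parts from the earlier ones after \eqref{tt}. The usual continuation is H\"older's inequality with the $L^4$ norm of $U_{t-s}g_s$. This bounds the triple sum in \eqref{tt} by a multiple of $|F|^{1/8}|E|^{11/8}$, and the leftover power of $|F|$ makes a separate Tomas--Stein estimate necessary for small sets. In \eqref{key}, the factor $|F|^{-1}$ from Proposition \ref{bilinear} exactly offsets the number of slices. Lewko's argument in \cite{L-bil} is also bilinear, but it multiplies the evolutions of two different slices $g_s$ and $g_{s'}$, which leads to a count of trapezoids and a structural decomposition of each slice.

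\section{A refinement}\label{refine-sec}

The proof of the Mockenhaupt--Tao theorem is now complete. We close by recording what the same argument gives when combined with a theorem of Vinh \cite[Theorem 3]{V}: a set $P$ of points and a set $L$ of lines in $F^2$ have at most $|P||L|/|F|+(|F||P||L|)^{1/2}$ incidences. The range $q>24/7$ was stated in the published version of \cite{L-bil}, and was corrected to $q>32/9$ in an erratum. The following recovers that range together with its endpoint.

\begin{proposition}\label{247}
Under the hypotheses of Theorem \ref{main}, $R^*(2\to24/7)\lesssim1$.
\end{proposition}

\begin{proof}
Keep the notation of the last proof, with $\lambda\le1$. Let $\rho(A)$ be the maximum over $a$ of the number of pairs in Lemma \ref{angles}. By \eqref{schur}, Proposition \ref{bilinear} holds with $\rho(A)$ in place of $2|A|^{3/2}$. Applying Cauchy--Schwarz in \eqref{key} for each $s$ separately, we get
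\begin{equation}\label{rho}
\lambda^2|E|^2\le|E|+\lambda^{-1}|F|^{-1/2}|E|^{1/2}\sum_s\rho(E_s)^{1/2}.
\end{equation}
By Lemma \ref{angles} and H\"older's inequality the sum over $s$ is $\lesssim|F|^{1/4}|E|^{3/4}$, whence
\begin{equation}\label{high}
|E|\lesssim\lambda^{-2}+|F|^{-1/3}\lambda^{-4}.
\end{equation}

Next we claim that
\begin{equation}\label{low}
|E|\lesssim|F|^{1/4}\lambda^{-3}.
\end{equation}
If $\lambda\le|F|^{-3/4}$ this follows from $|E|\le|F|\lambda^{-2}$. Otherwise \eqref{cheb} gives $|E_s|\le|F|^{3/2}$. Vinh's theorem, applied to the distinct lines $l_c$ with $c\ne a$, then yields
\[
\rho(E_s)\le|E_s|+|F|^{-1}|E_s|^2+|F|^{1/2}|E_s|\le3|F|^{1/2}|E_s|,
\]
where the first term accounts for $c=a$. So the sum in \eqref{rho} is $\lesssim|F|^{3/4}|E|^{1/2}$, and \eqref{low} follows.

Using \eqref{low} below $\lambda_0:=|F|^{-7/12}$ and \eqref{high} above it, we conclude that
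\[
\|u\|_{24/7}^{24/7}\lesssim\int_0^{\lambda_0}|F|^{1/4}\lambda^{-4/7}\,d\lambda+\int_{\lambda_0}^1\big(\lambda^{3/7}+|F|^{-1/3}\lambda^{-11/7}\big)\,d\lambda\lesssim1. \qedhere
\]
\end{proof}

Figure \ref{fig1} compares these exponents with the earlier ones.

\begin{figure}[ht]
\begin{tabular}{|l|l|l|}\hline
Source & Fields & Range\\\hline
Mockenhaupt--Tao \cite{MT} & all & $q>18/5=3.6$\\
Lewko--Lewko \cite{LL} & all & $q\ge18/5$\\
Lewko \cite{L-bil} & all & $q>32/9=3.555\ldots$\\
Theorem \ref{main} & all & $q>7/2=3.5$\\
Proposition \ref{247} & all & $q\ge24/7=3.428\ldots$\\
Lewko \cite{L-ST}, Miao--Xie \cite{MX} & prime & $q>10/3=3.333\ldots$\\
Conjecture \cite{MT} & all & $q\ge3$\\\hline
\end{tabular}
\caption{Ranges in which $R^*(2\to q)$ is uniformly bounded, for finite fields in which $-1$ is not a square.}\label{fig1}
\end{figure}

\begin{thebibliography}{99}

\bibitem{B} J. Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations I}, Geom. Funct. Anal. \textbf{3} (1993), 107--156.

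\bibitem{C} A. Carbery, \emph{Restriction implies Bochner--Riesz for paraboloids}, Math. Proc. Cambridge Philos. Soc. \textbf{111} (1992), 525--529.

\bibitem{IKL} A. Iosevich, D. Koh and M. Lewko, \emph{Finite field restriction estimates for the paraboloid in high even dimensions}, arXiv:1712.05549.

\bibitem{LL} A. Lewko and M. Lewko, \emph{Endpoint restriction estimates for the paraboloid over finite fields}, Proc. Amer. Math. Soc. \textbf{140} (2012), 2013--2028.

\bibitem{L-new} M. Lewko, \emph{New restriction estimates for the 3-d paraboloid over finite fields}, arXiv:1302.6664.

\bibitem{L-bil} M. Lewko, \emph{A bilinear approach to the finite field restriction problem}, arXiv:2408.03514 (revised version, with erratum).

\bibitem{L-bil2} M. Lewko, \emph{A bilinear approach to the finite field restriction problem, II}, arXiv:2606.22882.

\bibitem{L-ST} M. Lewko, \emph{A Szemer\'edi--Trotter theorem in arbitrary fields}, arXiv:2609.27023.

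\bibitem{MX} C. Miao and R. Xie, \emph{The Szemer\'edi--Trotter estimate in finite field with its applications}, arXiv:2609.35190.

\bibitem{MT} G. Mockenhaupt and T. Tao, \emph{Restriction and Kakeya phenomena for finite fields}, Duke Math. J. \textbf{121} (2004), 35--74.

\bibitem{RS} M. Rudnev and I. D. Shkredov, \emph{On the restriction problem for discrete paraboloid in lower dimension}, Adv. Math. \textbf{339} (2018), 657--671.

\bibitem{SdZ} S. Stevens and F. de Zeeuw, \emph{An improved point-line incidence bound over arbitrary fields}, Bull. London Math. Soc. \textbf{49} (2017), 842--858.

\bibitem{V} L. A. Vinh, \emph{The Szemer\'edi--Trotter type theorem and the sum-product estimate in finite fields}, European J. Combin. \textbf{32} (2011), 1177--1181.

\end{thebibliography}

\end{document}
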